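# How Long Parallel Tempering, Simulated Annealing and Simple Monte Carlo Take to Find Ground States of Diluted Antiferromagnets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parallel tempering is regarded as the best of the standard Monte Carlo methods for finding ground states of the diluted antiferromagnet in a field. Here we compare it rigorously with simulated annealing and simple Monte Carlo on typical samples with $N$ sites. In three dimensions, for every dilution and every positive field below saturation, the cost of each method is at least $\exp[c(\ln N)^{5/3}]$, however the temperatures are chosen. For irrational fields below 2 the exponent rises to $8/3$. Below the percolation threshold these exponents are exact for rational and badly approximable fields, respectively. A time of the same form then suffices to sample all ground states with asymptotically equal probabilities. For parallel tempering these bounds concern the equilibration time. At the degenerate field $H=2$ we also prove a superpolynomial bound on the time to reach a first ground state from random initial configurations.

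*Keywords:* Random field systems; Monte Carlo; Simulated annealing; Parallel tempering; Ground states; Rare regions

## 1. Introduction

Much of what is known about disordered magnets at low temperature comes from Monte Carlo (MC) simulations, so it matters how their cost grows with system size. The diluted antiferromagnet in a field (DAFF) is a good test case, because its ground states can be computed in polynomial time by maximum-flow methods [1].

Moreno, Katzgraber and Hartmann [2] used such exact ground states to compare simple MC, simulated annealing (SimA) [3] and parallel tempering (PT) [4]. On $12^3$ lattices, with 50% dilution and fields $0.4\le H\le2$, PT performed best. They could not equilibrate larger lattices, and found it puzzling that a model with an easy ground-state problem should be so hard to simulate. For a spin glass they also observed that unbiased sampling of ground states takes longer than finding one. Later comparisons for spin glasses [5] and random-field Potts models [6] were also numerical.

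The rigorous results known to us address other situations. SimA is slow on specially constructed instances of easy problems [7,8]. PT is slow for mean-field Potts models and some Gaussian mixtures [9,10], although it can be accelerated there by changing the tempered distributions [11]. For lattice magnets with strong random fields, polynomial mixing is known at fixed temperature [12,13]. This says little about ground states, which require a temperature that vanishes as $N$ grows.

In this paper we ask two questions about typical samples of the DAFF:

- Does some choice of temperatures make one of the three methods run in polynomial time?
- If not, what is the true cost, and does unbiased sampling increase it?

We show that the cost is superpolynomial at every dilution and every positive field below saturation, including all parameters of Ref. [2]. Under a percolation condition we determine its logarithm up to a constant factor.

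Our starting point combines two known ideas. Rare compact clusters control the relaxation of diluted magnets [14]; the closest rigorous work is that of Cesi, Maes and Martinelli [15], at fixed temperature. Slow cooling is limited by two-level systems with a large ratio of barrier to splitting [16,17]. Many copies of a trap were also used in Ref. [8]. What we add are explicit traps for the DAFF, bounds that are uniform over all temperature sets, a nonequilibrium argument for PT, and matching upper bounds.

We first define the model and the algorithms. Two sections on lower bounds follow, and then one on upper bounds and ground-state statistics. We close with a summary.

## 2. Model and Observables

Consider a periodic hypercubic lattice with $N=L^d$ sites, where $d\ge2$ and $L$ is even. Each site is occupied independently with probability $p\in(0,1)$. Occupied sites carry spins $S_x=\pm1$, with energy
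$$E(S)=\sum_{\langle x,y\rangle}S_xS_y-H\sum_xS_x .\tag{1}$$
We assume $0<H<2d$. Above the saturation field $2d$ every spin prefers to point up, and the problem is trivial.

Let $\pi_\beta$ be the Boltzmann distribution at inverse temperature $\beta$, and $G$ the set of ground states. We study whether a run visits $G$ at any instant, and the probability with which it produces each element of $G$.

A statement holds for *typical samples* if it fails with probability $O(1/N)$ over the dilution. At $p=1/2$ it then also holds with probability tending to one when exactly half the sites are occupied, as in Ref. [2]. Positive constants $c,C$ may depend on $d,p,H$ and may change from line to line. Throughout, $N$ is large.

For a finite set $K\subset\mathbb Z^d$, let $U$ be the energy (1) of $K$ in isolation, minus its minimum. A *path* is a sequence of single-spin flips. For $0<\Delta\le\Gamma/2$, we call $K$ a **$(\Gamma,\Delta)$-trap** if it has a configuration $b$ such that

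- $U(b)\le\Delta$, and
- every path from $b$ to a ground state of $K$ reaches $U\ge\Gamma$.

## 3. Algorithms

All three methods use Metropolis updates at random sites. Each spin has an independent Poisson clock of rate one. When it rings, a uniform number in $[0,1]$ is drawn, and the spin flips if this number is below $e^{-\beta(E'-E)}$, where $E'$ is the energy after the flip. One Monte Carlo sweep (MCS) is one unit of time.

*Simulated annealing* starts from a uniformly random configuration and uses a nondecreasing sequence of inverse temperatures, one per MCS. The sequence is fixed before the run but may depend on the sample. *Simple MC* is the case of a constant sequence. The *cost* of either method is the smallest total number of MCS, restarts included, with which it can visit $G$ with probability at least $1/2$.

*Parallel tempering* keeps one configuration at each of $N_T$ temperatures. A step consists of one MCS for each configuration, followed by Metropolis exchange attempts on disjoint pairs of neighboring temperatures. The pairs are chosen independently of the spins. Both parts of a step preserve the product $\Pi$ of the Boltzmann distributions.

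The equilibration time $N_{\rm eq}$ is the number of steps needed to come within total variation distance $1/4$ of $\Pi$ from every initial state. The *cost* of PT is the minimum of $N_TN_{\rm eq}$ over all temperature sets with $\pi_\beta(G)\ge1/2$ at the lowest temperature.

## 4. Results for the DAFF

**Theorem 1.** *Put $\theta=3-1/d$ if $d\ge3$ and $H<2$ is irrational, and $\theta=2-1/d$ otherwise. There is $c>0$ such that the following holds for typical samples, with $t_*=\exp[c(\ln N)^\theta]$.*

*(a) Every run of SimA or simple MC with at most $t_*$ MCS visits $G$ with probability at most $\exp(-N^{1/5})$.*

*(b) For every temperature set, PT has an initial state from which a run of $t\le t_*/N_T$ steps visits $G$ with probability at most $1/t_*$.*

*In particular, the cost of each method exceeds $t_*$.*

We first construct traps, then count them, and finally study their dynamics.

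**Lemma 1.** *For large even $\ell$ there is a connected $(\Gamma,\Delta)$-trap with at most $C\ell^d$ sites, $\Gamma=c\ell^{d-1}$ and $\Delta=2$. If $d\ge3$ and $H<2$ is irrational, one can take $\Delta=2\ell^{-d}$.*

*Proof.* We use a box with two degenerate Néel states and split them by attaching a tree.

**The box.** Take $\{0,\dots,\ell+1\}^d$. Fixing the coordinates that equal $0$ or $\ell+1$ partitions it into faces. A face of dimension $j$ is a copy of $\{1,\dots,\ell\}^j$, and its sites have degree $d+j$. Let $Q$ be the interior, the face with $j=d$.

In each face with $j\ge1$ we choose bond weights $\mu_e\in[0,1/j]$ that sum to one at every site. For $j<d$, tile the face by cubes of side two and give their bonds weight $1/j$.

For $Q$, shift this tiling by one unit in direction $i$. This leaves cubes of dimension $d-1$ at the two ends, whose bonds receive weight $1/(d-1)$. Averaging over $i=1,\dots,d$ gives $d^{-2}\le\mu_e\le d^{-1}$ on every bond of $Q$.

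Let $H'=\max(H,d)$. Put $m_e=(d+j-H')_+\,\mu_e$ for a bond within a face of dimension $j$, and $m_e=0$ for a bond between faces. Set
$$f_e=(H/H')(1-m_e)\in[0,1].$$
Then $\sum_{e\ni x}f_e=\min(\deg x,H)$ at every site. Distributing the field over the bonds with these shares, the energy of the box becomes, up to a constant,
$$\sum_e\Big[2(1-f_e)\mathbf 1_{\{e\text{ is }\uparrow\uparrow\}}+2(1+f_e)\mathbf 1_{\{e\text{ is }\downarrow\downarrow\}}\Big]+2\sum_xr_x\mathbf 1_{\{S_x=-1\}},\tag{2}$$
where $r_x=(H-\deg x)_+$.

All terms are nonnegative. They all vanish if the sites with $\deg x\le H$ point up and the others follow either Néel pattern, because $f_e=1$ on every bond at a site with $\deg x\le H$.

A bond of $Q$ with parallel spins costs at least $2m_e\ge2(2d-H')/d^2$. Any path between the two Néel patterns on $Q$ passes through a state in which exactly half of $Q$ is reversed. At that point at least $\ell^{d-1}$ bonds of $Q$ have parallel spins. Indeed, join the $\ell^{2d}/4$ pairs of a reversed and an unreversed site by correcting one coordinate after another. Each route crosses such a bond, and no directed bond carries more than $\ell^{d+1}/4$ routes. Hence the bond terms in (2) reach
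$$\Gamma=2(2d-H')d^{-2}\ell^{d-1}.\tag{3}$$

**Attaching a tree.** Join the root of a tree $T$ to a site $o$ of the box. Minimizing over the spins of $T$ leaves a constant plus $\kappa(T)S_o$. By induction from the leaves,
$$\kappa(T)=\operatorname{clip}\Big(H-\sum_i\kappa(T_i)\Big),\tag{4}$$
where the $T_i$ are the subtrees below the root and clip is the projection onto $[-1,1]$. We call $\kappa(T)$ the value of $T$.

For the first claim, let $T$ be a single site, and let $o$ lie in a face of dimension $d-1$. Then $\kappa=\min(1,H)>r_o$, since $H<2d$. The terms involving $S_o$ alone therefore favor $S_o=-1$.

All terms are minimized together by the Néel state in which the neighbor of $o$ in $Q$ points up, with $S_o$ set to $-1$. So every ground state has $S_o=-1$ and vanishing bond terms, which forces this pattern on $Q$. Let $b$ be the other zero of (2), with the tree optimized. Then $U(b)\le2$, and (3) bounds the barrier.

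For the second claim we have $H<d$, so all $r_x=0$ and all $f_e<1$. The same reasoning shows that any attached tree with $\kappa\ne0$ gives a trap with $U(b)=2|\kappa|$. We need a tree with $O(\ell^d)$ sites and $0<|\kappa|\le\ell^{-d}$.

**A tree of small value.** Take a chain $s_1,\dots,s_{2m}$ rooted at $s_{2m}$. At odd sites attach side branches of total value $H$. At each even site attach branches of total value $k\in\{\lfloor H\rfloor,\lfloor H\rfloor+1\}$. By (4), a pair of chain sites maps an incoming value $\kappa\in[0,1)$ to $\operatorname{clip}(\kappa+H-k)$. We can thus make the value after $i$ pairs equal to the fractional part $\{iH\}$.

By Dirichlet's theorem there is $1\le m\le\ell^d$ such that $mH$ is an integer plus $r$, with $0<|r|\le\ell^{-d}$. For large $\ell$ this gives $\{(m-1)H\}+\{H\}=1+r$. Choosing $k=\lfloor H\rfloor+1$ in the last pair produces the value $r$.

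Side branches of bounded size suffice:

- For $1<H<2$, a single site has value $1$ and a two-site chain has value $H-1$. At most two such branches give each of the totals $H$, $1$ and $2$.
- For $H<1$, a single site has value $H$. For the value $1$, use a comb: a chain of $2\lceil1/H\rceil$ sites with a leaf on each odd site, counted from the far end. Each pair of its sites maps $\kappa$ to $\min(1,\kappa+H)$.

Finally, let $o$ be the corner at the origin, and lay the main chain along the negative first axis. Point the branches at odd sites along $+e_2,+e_3$, and those at even sites along $-e_2,-e_3$. Combs run along $-e_2$ with their leaves along $-e_3$. This creates no unwanted bonds. ∎

**Lemma 2.** *There is $c>0$ with the following property. If $K$ has $v\le c\ln N$ sites and diameter at most $v$, then a typical sample contains $n=\lceil\sqrt N\rceil$ disjoint isolated translates of $K$.*

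*Proof.* The lattice contains $N^{1-o(1)}$ disjoint boxes of side $v+3$. Each independently contains a translate of $K$ surrounded by vacancies with probability at least $p^v(1-p)^{2dv}$. This exceeds $N^{-1/8}$ for small $c$. Apply the Chernoff bound. ∎

*Proof of Theorem 1.* Choose $\ell$ of order $(\ln N)^{1/d}$, small enough that Lemma 2 applies and $2^v\le N^{1/8}$. Fix $n$ copies of the trap.

Let $V$ be the set of trap configurations reachable from $b$ with $U<\Gamma$ throughout. It contains no ground state, and every flip out of $V$ ends at $U\ge\Gamma$. Put
$$\beta_*=\frac{\ln N}{8\Delta},\qquad q=N^{-1/4},\qquad r_*=v2^ve^{-\beta_*(\Gamma-\Delta)}.$$
Then $2^{-v}e^{-\beta_*\Delta}\ge q$ and $nq\ge N^{1/4}$. Since $\beta_*\Gamma$ is of order $(\ln N)^\theta$, we have $r_*\le t_*^{-3}$ if the constant in $t_*$ is small.

(a) The traps evolve independently. At time $s$, the law of one trap is pointwise at least $2^{-v}e^{-\beta(s)U}$. This holds initially. The dynamics preserves it because $e^{-\beta U}$ is invariant, and increasing $\beta$ only weakens it.

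Let $s_*$ be the time at which $\beta$ first exceeds $\beta_*$. At any time $s\le s_*$, each trap is in $b$ with probability at least $q$. The system can enter $G$ only from a state with at most one trap in $b$. Its mean rate of entry before $s_*$ is therefore at most $Nn(1-q)^{n-1}$. It starts in $G$ with probability at most $(1-q)^n$.

Now take a trap that is in $b$ at time $s_*$, and kill it when it leaves $V$. Its law $\nu_s$ satisfies
$$\nu_s(x)\le e^{-\beta_*(\Gamma-\Delta)}\,e^{\beta(s)(\Gamma-U(x))},\qquad x\in V.\tag{5}$$
This holds at $s_*$ and is preserved by the killed dynamics. It also survives cooling, because $U<\Gamma$ on $V$.

Multiplying (5) by the Metropolis rates bounds the mean exit rate by $r_*$. So each trap stays in $V$ from $s_*$ to the end of the run with probability at least $q/2$. Altogether, $G$ is visited with probability at most
$$(1+t_*Nn)(1-q)^{n-1}+(1-q/2)^n\le\exp(-N^{1/5}).$$

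(b) We use a bottleneck that exchanges cannot cross, as in Refs. [9,10]. Let $F$ be the set of configurations with at least one trap in $V$. It is disjoint from $G$. Start PT from $\Pi$ conditioned on all configurations lying in $F$.

Exchanges preserve this event. The process killed on leaving it has a law bounded by the initial law, because $\Pi$ is invariant. The probability of leaving within $t$ steps is thus at most $t\sum_iJ(\beta_i)$. Here $J(\beta)$ is the equilibrium flux out of $F$, divided by $\pi_\beta(F)$.

For $\beta\le\beta_*$, each trap is in $b$ with probability at least $q$, so $\pi_\beta(F^c)\le e^{-nq}$. The flux out of $F$ equals the flux into it, which gives $J(\beta)\le2Ne^{-nq}$.

For $\beta>\beta_*$, let $\pi^K_\beta$ be the equilibrium law of one trap. The flux out of $V$ is at most $r_*\pi^K_\beta(b)$, while $\pi_\beta(F)\ge\pi^K_\beta(b)$. Hence $J(\beta)\le nr_*$.

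In both cases $J(\beta)\le t_*^{-2}$. The claim holds on average over our initial law, and hence for some initial state. ∎

## 5. Results for Random Initial Configurations

Theorem 1(b) uses an unfavorable initial state, whereas simulations usually start from random spins. A slowly equilibrating algorithm could still find a ground state quickly [8]. We now exclude this at $H=2$, the field for which Ref. [2] found the search comparatively easy. The temperature sets there were tuned to acceptance ratios near $1/2$. We need much less.

**Theorem 2.** *Let $d\ge3$, $H=2$ and $\gamma<3/2$. For typical samples the following holds uniformly over all temperature sets whose equilibrium exchange acceptance ratios are at least $e^{-\sqrt N}$. Started from independent uniform configurations and run for $t$ steps, with $N_Tt\le\exp[(\ln N)^\gamma]$, PT visits $G$ with probability $o(1)$.*

The difficulty is that the temperature of a configuration now depends on its history. We deal with this by using a trap without intermediate metastable states.

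**Lemma 3.** *Let $d\ge3$, $H=2$ and $\ell$ be large and even. There is a set with $v=\Theta(\ell^2)$ sites, diameter $O(\ell)$ and degrees at most six, which has a unique ground state $a$ and a state $b$ with $U(b)=2$, such that:*

*(i) every path from $b$ to $a$ reaches $U\ge2\ell$;*

*(ii) from every state, some path of at most $2v$ flips leads to $a$ or $b$ without ever raising the energy.*

*Proof.* Take the nearest-neighbor graph on the points $(x,y)\in(\mathbb Z+\frac12)^2$ with $|x|+|y|\le\ell$. The points with $|x|+|y|=\ell$ have degree two and form four sides, NE, NW, SW and SE. All other points have degree four.

Magnify this graph by four and place it in a coordinate plane of $\mathbb Z^3$. Its vertices become *junctions*, and its edges become chains with three inner sites. Call all these sites *active*.

Add as *auxiliary* sites the two out-of-plane neighbors of each junction and of each chain midpoint, and the four in-plane diagonal neighbors of each junction. Every active site now has exactly two auxiliary neighbors. Every auxiliary site has at most two neighbors. Finally, delete one auxiliary neighbor of one junction $z$ on the NE side.

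Turning an auxiliary spin up never raises the energy. When all of them point up, they cancel the field at every active site except $z$. Label active sites $+$ or $-$ by their staggered spin, with $+$ meaning up at the junctions. With the auxiliary spins up,
$$U=2\,\#\{\text{bonds joining }+\text{ to }-\}+2\cdot\mathbf 1_{\{z\text{ is }-\}}.$$
Let $a$ and $b$ be the all-plus and all-minus states. In $a$, the neighbors of the diagonal auxiliary sites point down. So every auxiliary spin strictly prefers up, and $a$ is the only ground state.

The junctions include an $\ell\times\ell$ square. When half of this square is reversed, the counting argument before (3) gives at least $\ell$ chains with unequal ends. This proves (i).

For (ii), first turn the auxiliary spins up. Then change $-$ to $+$ as long as this can be done without raising the energy. If no minus site remains, we have reached $a$.

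Otherwise every site of the remaining minus set $M$ has a strict majority of its active neighbors in $M$. In particular, $M$ is a union of whole chains with their endpoints. In a component of $M$, take a junction maximizing $y-x$. Only its right and lower chains can lie in $M$, so it has degree two and lies on the NW side. Likewise a junction minimizing $y-x$ lies on the SE side. Thus $M$ joins NW to SE.

Now change $+$ to $-$ as long as the energy does not rise. Suppose a plus component remains. The majority condition holds there except possibly at $z$, which still has at least one plus neighbor. A junction maximizing $x+y$ lies on the NE side, by the same argument or because it is $z$. A junction minimizing $x+y$ cannot be $z$, whose chains lead left and down. It therefore lies on the SW side.

We have found disjoint NW–SE and NE–SW connections, which planarity forbids. So the path ends at $b$. No site was flipped more than twice. ∎

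*Proof of Theorem 2.* Choose $\alpha$ with $\max(0,\gamma-1)<\alpha<1/2$, and let $\ell\sim(\ln N)^\alpha$. By Lemma 2, fix $n=\lceil\sqrt N\rceil$ copies of the set in Lemma 3. In this proof put
$$\beta_*=\frac{\ln N}{50},\qquad\varepsilon=N^{-1/5},\qquad\lambda=\frac{e^{-v}}{(2v)!},\qquad\tau=\lceil\lambda^{-1}(\ln N)^2\rceil .$$
Since $v\ln v=o(\ln N)$, the numbers $2^v$, $1/\lambda$ and $\tau$ are all $N^{o(1)}$.

Let $P_\beta$ be the transition matrix of one trap over one MCS. An uphill flip costs between 2 and 16. The clocks ring exactly along the path of Lemma 3(ii) with probability at least $\lambda$, so
$$P_\beta(x,\{a,b\})\ge\lambda\quad\text{for all }x\text{ and }\beta.\tag{6}$$

**Step 1: high temperatures change slowly.** Let $Z$ denote the partition function. The equilibrium acceptance ratio for $\beta<\beta'$ is
$$\sum_{S,S'}\min\{\pi_\beta(S)\pi_{\beta'}(S'),\,\pi_\beta(S')\pi_{\beta'}(S)\}\le\frac{Z((\beta+\beta')/2)^2}{Z(\beta)Z(\beta')}.$$
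The right side factorizes over connected components. By log-convexity, each factor is at most one and is nonincreasing in $\beta'$.

A typical sample has at least $cN$ isolated spins, and each has $(\ln Z)''\ge4e^{-4\beta}$. If $\beta\le\beta_*$ and $\beta'-\beta>\varepsilon$, the ratio is at most
$$\exp(-cN\varepsilon^2e^{-4\beta_*})=\exp(-cN^{0.52}).$$
This contradicts our assumption.

Follow one configuration through the exchanges. Let $\beta_s$ be its inverse temperature between times $s$ and $s+1$, and put $\bar\beta_s=\min(\beta_s,\beta_*)$. We have shown
$$|\bar\beta_{s+1}-\bar\beta_s|\le\varepsilon.\tag{7}$$
Let $\mathcal F_s$ be the history of the simulation up to time $s$, including $\beta_s$. Call step $s$ *hot* if $\beta_s\le\beta_*$, and *cold* otherwise.

**Step 2: a test function.** Fix $\beta\le\beta_*$ and write $P=P_\beta$. Let $h(x)$ be the probability that this chain, started at $x$, reaches $b$ before $a$. Let $g(x,y)$ be its mean number of visits to $y$ before it reaches $\{a,b\}$. Define
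$$\rho=h(1-h),\qquad\psi(x)=\sum_yg(x,y)\rho(y),$$
$$\phi_\beta=1-\tfrac12h+N^{-1/10}\psi,\qquad\phi^+_\beta=\phi_\beta+N^{-1/6}\rho .$$

By (6), $g(y,y)\le1/\lambda$. The Markov property gives $g(x,y)h(y)\le g(y,y)h(x)$, and the same holds for $1-h$. Therefore $\psi\le2^v\lambda^{-1}\min(h,1-h)$, and
$$1-\tfrac12h\le\phi_\beta\le\phi_\beta^+\le1-\tfrac12h+\tfrac14\min(h,1-h).\tag{8}$$
Both functions take values in $[\frac12,1]$. They equal $1$ at $a$ and $\frac12$ at $b$.

We claim that
$$\phi_{\beta'}\le\phi_\beta^+\qquad\text{if }\beta,\beta'\le\beta_*\text{ and }|\beta-\beta'|\le\varepsilon.\tag{9}$$
Every entry of $P_\beta$ is at least $\lambda e^{-16\beta v}\ge e^{-(\ln N)^2}$. Trajectories with more than $(\ln N)^3$ flips have probability at most $e^{-(\ln N)^3}$. The density of a trajectory with $k$ flips changes by a factor $e^{O(\varepsilon(k+v))}$ when $\beta$ is replaced by $\beta'$. So every entry has relative change at most $\varepsilon N^{o(1)}$.

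By the Markov chain tree formulas [17], each of $h(x)$, $1-h(x)$ and $g(x,y)$ is a ratio of polynomials in these entries, with nonnegative coefficients and degree at most $2^v$. Their relative changes are thus also at most $\varepsilon N^{o(1)}$. Hence $|\phi_{\beta'}-\phi_\beta|\le\varepsilon N^{o(1)}\rho$, which gives (9).

Outside $\{a,b\}$ we have $Ph=h$ and $P\psi=\psi-\rho$, and Jensen's inequality gives $P\rho\le\rho$. Therefore
$$P\phi_\beta^+(x)\le\phi_\beta(x),\qquad x\ne a,b.\tag{10}$$
Put $u=Ph(a)$. Reversing the trajectories from $a$ to $b$ gives $P(1-h)(b)=e^{2\beta}u$. By (8),
$$P\phi_\beta^+(a)\le(1-\tfrac14u)\,\phi_\beta(a),\qquad P\phi_\beta^+(b)\le(1+\tfrac32e^{2\beta}u)\,\phi_\beta(b).\tag{11}$$

Let $x_j(s)$ be the state of trap $j$, and set
$$\Phi_s=\prod_{j=1}^n\phi_{\bar\beta_s}(x_j(s)).$$
This equals one in a ground state. We show that it stays small.

**Step 3: hot steps.** Let $n_a,n_b$ count the traps in $a,b$ at time $s$. By (6), or by the uniform start when $s=0$, their sum dominates a binomial variable with parameters $n,\lambda$. Thus $n_a+n_b\ge\lambda n/2$, except with probability $e^{-\lambda n/8}$. Assume this inequality.

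Given $\mathcal F_s$, the traps move independently during the next MCS. Whatever exchange follows, (7) and (9) give for a hot step
$$\mathbb E[\Phi_{s+1}\mid\mathcal F_s]\le\prod_jP_{\beta_s}\phi^+_{\beta_s}(x_j(s)).$$
If $n_b\le N^{1/4}$, then $n_a\ge6e^{2\beta_*}n_b$. By (10) and (11), the product is at most $\Phi_s$.

If $n_b>N^{1/4}$, we use $P(b,b)\ge\lambda$. The product is then at most $(1-\lambda/2)^{n_b}\le\exp(-N^{1/4-o(1)})$.

**Step 4: cold steps.** Call a ring *exceptional* if its uniform number is below $N^{-1/50}$. For $\beta\ge\beta_*-1$, every uphill flip requires an exceptional ring.

Observe one trap for $\tau+1$ steps. Except with probability
$$(1-\lambda)^\tau+\big(v(\tau+1)N^{-1/50}\big)^{\ell/20}\le\xi:=e^{-c\ell\ln N},\tag{12}$$
it is in $\{a,b\}$ after one of the first $\tau$ steps and has fewer than $\ell/20$ exceptional rings. If $\beta\ge\beta_*-1$ throughout, its total uphill movement is then below $4\ell/5$.

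Call a state *low* if $U\le\ell$. By Lemma 3, a low state descends to exactly one of $a$ and $b$, which we call its *bottom*. The bottom is constant along a path of low states.

Apply (12) at a constant $\beta\in[\beta_*-1,\beta_*]$, starting from a low state $x$. With probability at least $1-\xi$, the chain reaches $\{a,b\}$ while staying below $2\ell$, and so arrives at the bottom of $x$. By (8),
$$|\phi_\beta(x)-\phi_\beta(\text{bottom of }x)|\le\xi.\tag{13}$$

Say that step $s\ge\tau$ *fails* if it is cold and some trap is not low at some instant of it. By (7), the $\tau$ steps before a cold step all have $\beta\ge\beta_*-1$. So (12) bounds the probability of failure by $n\xi$. In a cold step $s\geq\tau$ that does not fail, (13) gives $\Phi_{s+1}\le(1+Cn\xi)\Phi_s$.

**Step 5: conclusion.** Let $I_s$ indicate that no step before $s$ has failed. Steps 3 and 4 give, for $s\ge\tau$,
$$\mathbb E[\Phi_{s+1}I_{s+1}]\le(1+Cn\xi)\,\mathbb E[\Phi_sI_s]+e^{-N^{1/5}}.\tag{14}$$

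For $s\le\tau$ we have $\mathbb E\Phi_s\le e^{-N^{1/5}}$, for one of two reasons:

- If $\beta_0\le\beta_*-\frac12$, these steps are hot. Use Step 3 and $\mathbb E\Phi_0\le(1-2^{-v-1})^n$.
- Otherwise these steps have $\beta\ge\beta_*-1$. With probability at least $2^{-v-1}$, independently, a trap starts at $b$ and has no exceptional ring. By (13), its factor in $\Phi_s$ is then at most $3/4$.

Since $\gamma<1+\alpha$, we have $N_Ttn\xi\to0$. Iterating (14) gives $\mathbb E[\Phi_sI_s]\le2(t+1)e^{-N^{1/5}}$ for $s\le t$.

By Markov's inequality, the event that $I_s=1$ and $\Phi_s>2^{-N^{1/6}}$ has probability at most $e^{-N^{1/6}}$. If $\Phi_s\le2^{-N^{1/6}}$, at least $N^{1/6}$ traps differ from $a$. To visit $G$ during step $s$, each of them needs a ring. This has probability at most $(1-e^{-v})^{N^{1/6}}$.

Summing over steps and configurations, $G$ is visited with probability at most $N_Tt\,(n\xi+e^{-N^{1/7}})=o(1)$. ∎

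After Step 1 we used only (7). The bound therefore holds for every feedback rule satisfying (7) with a fixed initial temperature, even a rule that knows the ground states.

## 6. Ground-state Statistics

We now show that Theorem 1 is sharp when the undetermined spins do not percolate.

Let $B_R(x)=x+[-R,R]^d$. Call an occupied site $x$ *rigid* if $S_x$ has one and the same value in all ground states of $B_R(x)$, for all boundary spins. Call the other occupied sites *soft*. We assume:

**(P)** For some fixed $R\ge0$, the probability that a path of soft sites joins the origin to distance $r$ is at most $Ce^{-cr}$.

Below the site percolation threshold $p_c$, condition (P) holds for every $H$, by the exponential decay of subcritical connections [18]. This includes 50% dilution in two dimensions.

It also holds for $d=3$, $p=1/2$ and $H>5$, where the occupied sites percolate. With $R=0$, a soft site must be occupied together with its six neighbors. Shorten a soft path to a minimal sequence of soft sites with steps of lattice distance at most two. Nonconsecutive sites then have disjoint closed neighborhoods. Eighteen possible steps require five new occupied sites, and six steps require six. Since $18/32+6/64<1$, a union bound gives (P).

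Let $\delta_H(k)$ be the smallest nonzero value of $|mH-j|$ over integers $m,j$ with $|m|\le k$. Distinct energy levels of $k$ spins, with fixed boundary spins, differ by at least $2\delta_H(k)$.

**Theorem 3.** *Assume (P). For suitable constants put*
$$k_0=C\ln N,\quad\delta=\delta_H(k_0),\quad\beta_1=\frac{k_0+5\ln N}{\delta},\quad t_1=\exp\big[C'(\ln N)^{2-1/d}/\delta\big].$$
*For typical samples, run simple MC at $\beta_1$ for $t\ge t_1$ MCS from any initial state. Then every ground state is the final configuration with probability $(1+O(1/N))/|G|$.*

*If $p<p_c$, the same holds after $t\ge t_1$ steps for the coldest configuration of PT, for every set of at most $N$ temperatures with lowest temperature $1/\beta_1$.*

We need a known type of geometric estimate [15,19], and include its proof.

**Lemma 4.** *For any $k$ spins in $\mathbb Z^d$ with fixed boundary spins, the inverse spectral gap of the Metropolis dynamics is at most $k\exp(C\beta k^{1-1/d})$.*

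*Proof.* In each coordinate, take the interval between the $\lceil k/4d\rceil$-th smallest and largest values. The product of these intervals contains at least $k/2$ sites. So one interval contains at least $(k/2)^{1/d}$ integers.

One of the corresponding hyperplanes contains at most $2k^{1-1/d}$ sites, and leaves at most $(1-\frac1{4d})k$ sites on either side. List one side, then the hyperplane, then the other side, and order both sides recursively. Every initial segment of this order has at most $W=Ck^{1-1/d}$ bonds to the remaining sites.

Join configurations $x,y$ by flipping their differing spins in this order. At an intermediate state $z$, let $z'$ take the complementary parts of $x$ and $y$. Given the next flip, $z$ and $z'$ determine $x$ and $y$. Moreover,
$$\pi(x)\pi(y)\le e^{4\beta W}\pi(z)\pi(z').$$
Flip rates are at least $e^{-\beta(4d+2H)}$, and paths have at most $k$ flips. The canonical-path inequality [20] now gives the claim. ∎

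*Proof of Theorem 3.* First, all soft clusters of a typical sample have $O(\ln N)$ sites. To see this, partition the lattice into blocks with sides between $r$ and $2r$, where $r>R$ is a large constant. Call a block bad if a soft path starting in it reaches distance $r$.

By (P), a block is bad with arbitrarily small probability. Each block depends on a bounded number of others, uniformly in $r$. There are at most $NC^j$ connected families of $j$ blocks, so the probability that one of them is entirely bad is at most $Ne^{-j}$. A large soft cluster meets only bad blocks, which proves the assertion.

For rigid $x$ put $K_x=B_R(x)$. For soft $x$, let $K_x$ be the union of the boxes $B_R(y)$ over the sites $y$ in or adjacent to its soft cluster. Choose $k_0$ so that all $|K_x|\le k_0$.

With any boundary spins, a set of at most $k_0$ spins is excited at $\beta_1$ with probability at most $2^{k_0}e^{-2\beta_1\delta}\le N^{-5}$. Hence all rigid spins take their prescribed values, except with probability $N^{-4}$. Given this, the soft clusters are independent, and all are unexcited except with probability $N^{-4}$. Every ground state has the prescribed rigid values, so
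$$\pi_{\beta_1}(G)\ge1-2N^{-4}.\tag{15}$$

Similarly, the equilibrium law of $S_x$ in $K_x$ changes by at most $N^{-4}$ when the boundary spins change. For rigid $x$ this is immediate. For soft $x$, the occupied neighbors of its cluster are rigid and screen it whenever they take their prescribed values.

In staggered variables the model is a ferromagnet, and its Metropolis dynamics preserves order under the standard coupling. We use the comparison argument of Ref. [21]. At $x$, all trajectories lie between those of two dynamics in $K_x$. One has maximal initial and boundary spins, and the other has minimal ones.

By Lemma 4, both local dynamics are within $N^{-3}$ of equilibrium at time $t_2=\exp(C\beta_1k_0^{1-1/d})$. They then disagree at $x$ with probability at most $3N^{-3}$. So all trajectories of the full system have merged by time $t_2$, except with probability $1/N$.

After time $Nt_2\le t_1$, the distance to equilibrium is at most $N^{-N}$. Since $\pi_{\beta_1}$ is constant on $G$ and $|G|\le2^N$, the first claim follows from (15).

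If $p<p_c$, we may assume that all occupied clusters have at most $k_0$ sites. The spectral gap of a product of independent dynamics is the smallest gap of its factors. Lemma 4 thus bounds the gap of the sweeps, jointly for all temperatures. Exchanges preserve $\Pi$ and cannot increase the $L^2(\Pi)$ distance to equilibrium. This distance is initially at most $\exp(CN^2\beta_1)$, and so is below $N^{-N}$ after $t_1$ steps. ∎

For rational $H$, $\delta_H(k)$ is bounded below. For badly approximable $H$, such as $\sqrt2$, we have $\delta_H(k)\ge c/k$ by definition. For almost every $H$, the Borel–Cantelli lemma gives $\delta_H(k)\ge k^{-1-o(1)}$. Simple MC is a special case of both other methods, so Theorems 1 and 3 give the following.

**Corollary.** *Under (P), for typical samples, the cost of each of the three methods satisfies:*

| Field | $\ln(\text{cost})$ | Exponent for $d=3$ |
|---|---|---|
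| rational, $0<H<2d$ | $\Theta\big((\ln N)^{2-1/d}\big)$ | $5/3$ |
| badly approximable, $0<H<2$, $d\ge3$ | $\Theta\big((\ln N)^{3-1/d}\big)$ | $8/3$ |
| almost every $H\in(0,2)$, $d\ge3$ | $(\ln N)^{3-1/d+o(1)}$ | $8/3$ |

*The same orders hold if every ground state must be produced with probability $(1+O(1/N))/|G|$.*

## 7. Summary and discussion

We have analyzed parallel tempering, simulated annealing and simple Monte Carlo on typical samples of the DAFF. Our results are these:

- No choice of temperatures gives any of the three methods polynomial cost, although exact ground states can be computed in polynomial time. Isolated clusters of $O(\ln N)$ spins are enough to cause this. The proof does not rely on temperature chaos, which Ref. [2] suggested as a source of difficulty.
- Under (P), the three methods share the same exponent. For rational fields, the advantage of PT can change $\ln(\text{cost})$ by at most a constant factor. The same is true of the extra effort for unbiased sampling.
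- The exponent depends on the arithmetic of the field. In three dimensions, for $p<p_c$ and $H<2$, it is $5/3$ at every rational field and $8/3$ at almost every field.
- At $H=2$ and $d\ge3$, PT with a random start and non-negligible acceptance ratios needs at least $\exp[(\ln N)^{3/2-o(1)}]$ sweeps to visit a single ground state.

These statements are asymptotic, and the traps are very rare at the sizes usually simulated. They are therefore consistent with the advantage of PT measured at $L=12$.

Two questions remain open. First, we have no matching upper bound for $d=3$, $p=1/2$ and $H\le2$, where the percolating cluster may raise the cost further. Second, for PT with a random start we have treated only $H=2$, and we do not know whether the exponent $3/2$ can be raised to $5/3$.
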